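\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
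\newcommand{\one}{\mathbf 1}
\newcommand{\PI}{\boldsymbol\Pi^1_2}
\newcommand{\SI}{\boldsymbol\Sigma^1_2}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bohr chaoticity is $\Pi^1_2$-complete]{Bohr chaoticity is $\Pi^1_2$-complete for subshifts and smooth diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical system is Bohr chaotic if it correlates with every non-trivial weight. Semi-horseshoes and several orbit-tracing properties are known to imply Bohr chaoticity. We prove that no criterion of this kind can characterize it: Bohr chaoticity is $\PI$-complete, both for topologically mixing subshifts and for $C^\infty$ diffeomorphisms of any closed manifold of dimension at least five. In particular, it is neither analytic nor coanalytic, and no analytic family of model systems accounts for it. We also construct a subshift orthogonal to the M\"obius function which has a Bohr chaotic inverse and the same invariant measures as a Bohr chaotic subshift, and a subshift which is not Bohr chaotic although all its higher powers are.
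\end{abstract}

\keywords{Bohr chaoticity, semi-horseshoe, projective hierarchy, tall family, smooth realization, M\"obius function}
\subjclass[2020]{37B10; 37C05; 03E15; 37A44}
\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,f)$ we mean a continuous self-map $f$ of a compact metric space $X$, and $C(X)$ is the space of continuous real functions on $X$. We put $\N=\{0,1,\dots\}$, $\N^+=\N\setminus\{0\}$ and $\T=\R/\Z$. Subshifts are two-sided, and the shift map is $\sigma$. Spaces of compact sets, including spaces of subshifts, carry the Hausdorff metric. For a closed smooth manifold $M$, the group $\Diff^\infty(M)$ carries the $C^\infty$ topology. All these spaces are Polish.

A bounded real sequence $\vartheta=(\vartheta_n)_{n\ge0}$ is a \emph{non-trivial weight} if the averages $\frac1N\sum_{n<N}|\vartheta_n|$ do not tend to zero. It is \emph{orthogonal} to $(X,f)$ if
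\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\vartheta_n\varphi(f^nx)=0\quad\text{for all }\varphi\in C(X)\text{ and }x\in X.
\]
Sarnak's conjecture \cite{Sarnak} is about the systems to which the M\"obius function is orthogonal. Fan, Fan, Ryzhikov and Shen \cite{FFRS} considered the other extreme, and called a system \emph{Bohr chaotic} when no non-trivial weight is orthogonal to it.

Work on this notion has aimed at deciding which systems have it. Positive entropy is necessary \cite{FFRS}, and so is the existence of continuum many ergodic measures \cite{Tal}. Sufficient conditions include horseshoes \cite{FFRS}, specification \cite{Tal}, positive entropy in several algebraic classes \cite{FFRS,FSV}, and conditions involving shadowing \cite{Kawaguchi}. Hou, Lin and Tian \cite{HLT} answered a question of \cite{FFRS} by proving that a \emph{semi-horseshoe} suffices, that is, a subsystem of some power $f^N$ which factors onto a full shift. They also treated positive-entropy systems with shadowing or modified almost specification. Their search for a more flexible mechanism leads to the following problem.

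\begin{question}\label{Q1}
Is there a structural criterion, in terms of subsystems, factors, orbit tracing or invariant measures, which is both necessary and sufficient for Bohr chaoticity?
\end{question}

\subsection{The complexity of Bohr chaoticity}
Descriptive set theory gives a precise meaning to such questions, as it did for distality \cite{BF} and for the isomorphism problem in ergodic theory \cite{FRW}. A criterion of the form ``there is an object with a given Borel property'' defines an analytic set of systems. Having a semi-horseshoe is an example. A criterion of the form ``there is no obstruction with a given Borel property'' defines a coanalytic set. The definition of Bohr chaoticity reads ``for every weight there is an orbit'', so it defines a $\PI$ set (see Section \ref{S2}). We show that it cannot be simplified.

\begin{maintheorem}\label{TA}
The Bohr chaotic subshifts form a $\PI$-complete subset of the space of subshifts of $\{-1,0,1\}^\Z$. Moreover, the reduction can be chosen to take values in the topologically mixing subshifts.
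\end{maintheorem}

One might expect smoothness to restore a simple criterion, and on surfaces it does. By Katok's theorem \cite{Katok} and \cite{FFRS}, a $C^\infty$ surface diffeomorphism is Bohr chaotic exactly when it has a horseshoe, which is an open condition. Our main result is that in higher dimensions smoothness does not help.

\begin{maintheorem}\label{TB}
Let $M$ be a closed smooth manifold with $\dim(M)\ge5$. Then the Bohr chaotic diffeomorphisms form a $\PI$-complete subset of $\Diff^\infty(M)$.
\end{maintheorem}

Thus, in both settings, Bohr chaoticity is not Borel, analytic, coanalytic or even $\SI$. In this sense Question \ref{Q1} has a negative answer.

The usual way of proving Bohr chaoticity is to find a subsystem which factors onto a system already known to be Bohr chaotic. The next result shows that this method is incomplete for every analytic stock of known systems, such as the class of all systems with a semi-horseshoe. Let $\mathcal S$ be the space of subsystems of the one-sided shift whose alphabet is the Hilbert cube. It contains a conjugate copy of every dynamical system.

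\begin{maincorollary}\label{CA}
Let $\mathcal F\subset\mathcal S$ be an analytic, or just $\SI$, family of Bohr chaotic systems. Then every closed smooth manifold of dimension at least five carries a Bohr chaotic $C^\infty$ diffeomorphism no subsystem of which factors onto a member of $\mathcal F$. There is also a Bohr chaotic topologically mixing subshift with this property.
\end{maincorollary}

\subsection{Invariant measures, inverses and powers}
If $f$ is Bohr chaotic, then so are its positive powers. Conversely, $f$ is Bohr chaotic if $f^N$ has a Bohr chaotic subsystem with first return time $N$ \cite[Theorem 3.3]{FFRS}. The main work in the horseshoe theorem of \cite{FFRS} and the semi-horseshoe theorem of \cite{HLT} lies in securing this return time. We show that the hypothesis cannot be dropped. We also show that the invariant measures do not distinguish Bohr chaoticity from M\"obius orthogonality.

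\begin{maintheorem}\label{TC}
\begin{enumerate}[(1)]
\item There is a topologically mixing subshift $X$ to which the M\"obius function is orthogonal and such that $(X,\sigma^{-1})$ is Bohr chaotic. Moreover, $X$ is contained in a Bohr chaotic subshift all of whose invariant measures are supported on $X$.
\item There is a subshift $Y$ such that $(Y,\sigma)$ is not Bohr chaotic, while $(Y,\sigma^m)$ is Bohr chaotic for every $m\ge2$.
\item Every closed smooth manifold of dimension at least five carries a $C^\infty$ diffeomorphism which is not Bohr chaotic and whose inverse is Bohr chaotic.
\end{enumerate}
\end{maintheorem}

We now describe the main ideas and their sources. We reduce from the set of tall compact families of subsets of $\N^+$. Its completeness goes back to Becker \cite{Becker} and Becker, Kahane and Louveau \cite{BKL}, and we use the formulation of Greb\'ik and Hru\v s\'ak \cite{GH}.

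Downarowicz and Serafin \cite{DS1,DS2} built positive-entropy subshifts orthogonal to a given aperiodic weight by discarding the blocks which correlate with it. We forbid much less. Correlation with a pattern $u_k$, measured from a position $t$, is forbidden only when the symbol at $t$ is non-zero. One non-zero symbol then forces orthogonality along the whole orbit. On the other hand, only few positions $t$ can see a correlation, by the spectral estimate behind almost everywhere M\"obius orthogonality \cite{Sarnak,AKLR}. We erase these positions from right to left, and so reproduce a fixed proportion of any finite sign pattern. A compact family $P$ specifies the sets of levels $k$ at which the rule is waived. The resulting subshift is Bohr chaotic exactly when $P$ is tall.

The smooth case is harder, because every orbit of the manifold matters. As in the work of Lin and Tian \cite{LT}, we place a subshift in a horseshoe and remove the rest of the horseshoe by a drift in additional coordinates. This controls the invariant measures, but it leaves orbits which break the rules at sparse times, and Theorem \ref{TC} shows that such orbits can change the answer. We deal with them in two steps. First, we amplify the drift by two opposite cocycles over a Liouville rotation, of the classical type in \cite{Furstenberg}. A surviving orbit then obeys the rules in a window of radius $(\log_2n)^6$ around each large time $n$ (Theorem \ref{T5}). Second, we add counters to the subshift which make such short windows sufficient (Theorem \ref{T6}). Storing the data of a hierarchy on sparse tracks is a familiar device in symbolic constructions; compare \cite{Gacs}.

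\textbf{Organization of this paper.}
Section \ref{S2} contains preliminaries on projective sets and weights. Section \ref{S3} proves three key lemmas, from which Theorem \ref{TA} is deduced in Section \ref{S4}. Section \ref{S5} gives the smooth realization theorem. Theorems \ref{TB} and \ref{TC} are proved in Sections \ref{S6} and \ref{S7}. Section \ref{S8} proves Corollary \ref{CA} and lists the cases left open.

\section{Preliminaries}\label{S2}

Intervals of indices are intervals of integers. We put $\A:=\{-1,0,1\}$. For $x\in\A^\Z$ we write $\supp x:=\{n:x_n\ne0\}$, and $x\one_J$ is the sequence equal to $x$ on $J$ and to $0$ elsewhere.

\subsection{Projective sets and tall families}
A subset of a Polish space is $\SI$ if it is the projection of a coanalytic set, and $\PI$ if its complement is $\SI$. A $\PI$ set is \emph{$\PI$-complete} if every $\PI$ subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not $\SI$. The class $\SI$ contains the analytic and the coanalytic sets, and is closed under projections and continuous preimages. See \cite[Section 37]{Kechris}.

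\begin{lemma}\label{upper}
The Bohr chaotic subshifts of $\A^\Z$ form a $\PI$ set, and so do the Bohr chaotic elements of $\Diff^\infty(M)$.
\end{lemma}
\begin{proof}
It suffices to test weights in $[-1,1]^\N$, and the non-trivial ones form a Borel set. By Tietze's theorem, $\varphi$ may be taken in $C(\A^\Z)$, respectively $C(M)$. The statement that $x$ lies in the phase space and the weighted averages of $\varphi$ along its orbit do not tend to zero is Borel jointly in the system, $\vartheta$, $\varphi$ and $x$. Bohr chaoticity is obtained by prefixing $\forall\vartheta\,\exists(\varphi,x)$.
\end{proof}

We identify subsets of $\N^+$ with points of $\{0,1\}^{\N^+}$. Let $\K$ be the space of non-empty compact families of such sets.

\begin{definition}
A family $P\in\K$ is \emph{tall} if for every infinite $E\subset\N^+$ there is $p\in P$ such that $E\cap p$ is infinite.
\end{definition}

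By the pigeonhole principle, this is equivalent to tallness of the ideal generated by $P$, which is the language of \cite{GH}.

\begin{lemma}[{\cite[Proposition 3 and its proof]{GH}}]\label{tall}
The set of tall families is a $\PI$-complete subset of $\K$.
\end{lemma}

\subsection{Non-trivial weights}
Let $\vartheta$ be a non-trivial weight. For small $\delta>0$ the set $G:=\{n:|\vartheta_n|\ge\delta\}$ has positive upper density. Decreasing $\delta$ if necessary, we get an infinite set $\mathcal W$ of powers of two such that
\begin{equation}\label{dense}
|G\cap[W,2W)|\ge\delta W\quad\text{for all }W\in\mathcal W.
\end{equation}
We use the notation $\delta,G,\mathcal W$ whenever a non-trivial weight is given.

\subsection{Flat sequences}
Let $(N_k)_{k\ge1}$ be integers with $N_1\ge4$ and $N_{k+1}\ge2N_k$, so that $N_k\ge2^{k+1}\ge4k$. Let $u_k:\Z\to[-1,1]$ vanish outside $[N_k,2N_k)$. For a sequence $F$ define
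\[
\langle F\rangle_k:=\frac1{N_k}\max_{N}\Big|\sum_{n<N}u_k(n)F(n)\Big|,
\qquad
\rho_k:=\sup_{\theta\in\T}\big\langle(e^{2\pi in\theta})_n\big\rangle_k .
\]
We call $(u_k)$ \emph{flat} if $\sum_kk^4\rho_k^2<\infty$. For $E\subset\N^+$ put $\vartheta^E:=\sum_{k\in E}u_k$. Since $\sum_{N_k\le N}N_k\le2N$, we have
\begin{equation}\label{orth}
\lim_{E\ni k\to\infty}\langle F\rangle_k=0
\quad\Longrightarrow\quad
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\vartheta^E_nF(n)=0 .
\end{equation}
We need two flat sequences.

\emph{The M\"obius sequence.} Let $N_k=2^{k+1}$ and let $u_k$ be the restriction of the M\"obius function $\mu$ to $[N_k,2N_k)$. Davenport \cite{Davenport} proved that $\sup_\theta|\sum_{n\le N}\mu(n)e^{2\pi in\theta}|=O(N/\log^AN)$ for every $A$. Hence $\rho_k=O(k^{-3})$, and the sequence is flat.

\emph{The step sequence.} Put
\[
\ell_k:=2^{2^k},\qquad L_k:=2^k\ell_k,\qquad N_k:=4^k\ell_k .
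\]
Note that $N_{k+1}\ge16N_k$. The Rudin--Shapiro signs $r_0,r_1,\ldots\in\{\pm1\}$ satisfy $|\sum_{j<J}r_je^{2\pi ij\theta}|\le5\sqrt J$ for all $J$ and $\theta$ \cite{Rudin}. Cut $[N_k,2N_k)$ into $2^k$ \emph{blocks} of length $L_k$. On the $j$-th block, $0\le j<2^k$, let $u_k$ equal $r_j$ on the first half and $-r_j$ on the second half. In a partial Fourier sum, the complete blocks contribute at most $5\cdot2^{k/2}L_k$ and the incomplete block at most $L_k$. Thus $\rho_k\le6\cdot2^{-k/2}$, and the sequence is flat. Here $\vartheta^E$ is a non-trivial weight for every infinite $E$.

\section{Key Lemmas}\label{S3}

Fix a flat sequence $(u_k)$ and a homeomorphism $T$ of a zero-dimensional compact metric space $B$. For the results on subshifts, $B$ will be a single point. Put $\Omega:=\A^\Z\times B$, and write $T$ also for $\sigma\times T$.

A \emph{monomial} is a function on $\Omega$ of the form
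\[
\varphi(x,b)=\one_U(b)\prod_{j\in J}\one_{\{x_j=\varepsilon_j\}},
\]
where $U\subset B$ is clopen, $J\subset\Z$ is finite and non-empty, and $\varepsilon_j\in\{\pm1\}$. The monomials form a countable set which is invariant under composition with $T^{\pm1}$. Since $\one_{\{x_j=0\}}=1-\one_{\{x_j=1\}}-\one_{\{x_j=-1\}}$, every locally constant function on $\Omega$ is a linear combination of monomials plus a locally constant function of $b$.

List all monomials as $\varphi_1,\varphi_2,\dots$, with repetitions allowed, so that the set $J$ of $\varphi_i$ lies in $[-i,i]$. Define the clopen sets
\[
\Gamma_k:=\Big\{\omega\in\Omega:\ \big\langle(\varphi_i(T^n\omega))_n\big\rangle_k>\frac1k\text{ for some }1\le i\le k\Big\}.
\]
Whether $T^t(x,b)\in\Gamma_k$ depends only on $b$ and on the coordinates of $x$ in
\begin{equation}\label{range}
[t+N_k-k,\ t+2N_k+k]\subset(t,\infty).
\end{equation}
For $p\subset\N^+$ define the $T$-invariant set
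\[
\Omega_p:=\{(x,b)\in\Omega:\ T^t(x,b)\notin\Gamma_k\text{ for all }t\in\supp x\text{ and all }k\notin p\}.
\]

\subsection{Positions which see a correlation}

\begin{mainlemma}\label{LA}
If $\omega=(x,b)$ and $\supp x$ is finite, then
\[
|\{t\in\Z:T^t\omega\in\Gamma_k\}|\le16k^4\rho_k^2\,|\supp x|.
\]
\end{mainlemma}
\begin{proof}
Mark the points $N_k+j\lfloor N_k/2k\rfloor$, $j\ge1$, which do not exceed $2N_k$. There are at most $4k$ of them. If $T^t\omega\in\Gamma_k$, then for some $i\le k$ and some marked point $N$,
\begin{equation}\label{cheb}
\Big|\sum_{n<N}u_k(n)\varphi_i(T^{n+t}\omega)\Big|>\frac{N_k}{2k}.
\end{equation}
Fix $i$ and $N$. A monomial prescribes at least one non-zero symbol, so $\sum_n\varphi_i(T^n\omega)^2\le|\supp x|$. By Plancherel's theorem, the squares of the left side of \eqref{cheb} sum over $t$ to at most $\rho_k^2N_k^2|\supp x|$. Hence \eqref{cheb} holds for at most $4k^2\rho_k^2|\supp x|$ values of $t$. It remains to sum over $i$ and $N$.
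\end{proof}

\subsection{Erasing from right to left}

\begin{mainlemma}\label{LB}
There is $R\in\N^+$ such that the following hold for every $b\in B$.
\begin{enumerate}[(1)]
\item Suppose that the support of $y\in\A^\Z$ is bounded above and lies in one residue class modulo $R$. Then there is $x$ such that $(x,b)\in\Omega_\emptyset$, $x_n\in\{0,y_n\}$ for all $n$, and
\[
|\supp x\cap[a,\infty)|\ge\tfrac12|\supp y\cap[a,\infty)|\quad\text{for all }a\in\Z.
\]
\item For every finite $I\subset\Z$ and all signs $(\varepsilon_n)_{n\in I}$ there is $x$ such that $(x,b)\in\Omega_\emptyset$, $\supp x\subset I$, $|\supp x|\ge|I|/2R$, and $x_n=\varepsilon_n$ on $\supp x$.
\end{enumerate}
\end{mainlemma}
\begin{proof}
Choose $k_1\ge1$ with $\sum_{k>k_1}16k^4\rho_k^2\le\frac12$, and put $R:=N_{k_1}$. Suppose that $\supp x$ lies in one class modulo $R$ and $k\le k_1$. Then each sum in the definition of $\Gamma_k$ has at most one non-zero term, so the orbit of $(x,b)$ avoids $\Gamma_k$.

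Set $x_t=0$ to the right of $\supp y$, and define the other coordinates by downward induction:
\[
x_t:=\begin{cases}0&\text{if }T^t(x,b)\in\bigcup_k\Gamma_k,\\ y_t&\text{otherwise.}\end{cases}
\]
By \eqref{range}, the condition involves only coordinates which are already defined. Clearly $(x,b)\in\Omega_\emptyset$. If $t\ge a$ and $x_t\ne y_t$, then $T^t(x\one_{[a,\infty)},b)\in\Gamma_k$ for some $k>k_1$. By Lemma \ref{LA}, there are at most $\frac12|\supp x\cap[a,\infty)|$ such $t$. Since $\supp x\subset\supp y$, this proves (1).

For (2), apply (1) to the restriction of $(\varepsilon_n)$ to a residue class containing at least $|I|/R$ points of $I$.
\end{proof}

\subsection{Gluing along a tall family}

\begin{mainlemma}\label{LC}
Let $(u_k)$ be the step sequence and let $P\in\K$ be tall. Then for every non-trivial weight $\vartheta$ and every $b\in B$ there are $p\in P$ and $x\in\A^\Z$ such that
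\[
(x,b)\in\Omega_p\quad\text{and}\quad\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\vartheta_nx_n>0.
\]
\end{mainlemma}
\begin{proof}
Let $\delta,G,\mathcal W$ be as in \eqref{dense}, and put $\kappa(W):=\min\{k:N_k>W/4\}$. The set $\kappa(\mathcal W)$ is infinite. By tallness there are $p\in P$ and $W_1,W_2,\ldots\in\mathcal W$ such that $\kappa(W_j)\in p$ and $W_{j+1}\ge8W_j$ for all $j$.

Apply Lemma \ref{LB}(2) to the set $G\cap[W_j,2W_j)$ and the signs $\sgn\vartheta_n$, and call the result $x^j$. Put $x:=\sum_jx^j$. Then $\vartheta_nx_n\ge0$ for all $n\ge0$, and
\[
\sum_{n=0}^{2W_j-1}\vartheta_nx_n\ge\frac{\delta^2W_j}{2R}.
\]

It remains to check that $(x,b)\in\Omega_p$. Suppose that $t\in\supp x^j$ and $T^t(x,b)\in\Gamma_k$. Since $T^t(x^j,b)\notin\Gamma_k$, the interval \eqref{range} meets $[W_i,2W_i)$ for some $i>j$. As $0\le t<W_i/4$ and $k\le N_k/4$, this gives $W_i/4<N_k<4W_i$. If $k>1$, then also $N_{k-1}\le N_k/16<W_i/4$. Therefore $k=\kappa(W_i)\in p$.
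\end{proof}

\section{Proof of Theorem \ref{TA}}\label{S4}

In this section $B$ is a point, so that $\Omega=\A^\Z$. Put $V_t(x):=\{k:\sigma^tx\in\Gamma_k\}$, and for $P\in\K$ define
\[
X_P:=\{x\in\A^\Z:\text{ for each }t\in\supp x\text{ there is }p\in P\text{ with }V_t(x)\subset p\}.
\]
Note that $\Omega_p\subset X_P$ for all $p\in P$, and that $X_{\{\emptyset\}}=\Omega_\emptyset$.

\begin{theorem}\label{T4}
For any flat sequence and any $P\in\K$, the following hold.
\begin{enumerate}[(1)]
\item $X_P$ is a topologically mixing subshift, and it depends continuously on $P$.
\item If $E\subset\N^+$ has finite intersection with every $p\in P$, then $\vartheta^E$ is orthogonal to $(X_P,\sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The set $X_P$ is shift-invariant and contains the zero sequence. It is closed because each $\Gamma_k$ is clopen and $P$ is compact.

\textbf{Claim.} If $x\in X_P$ and $I$ is a finite interval, then $x\one_I\in X_P$.

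\begin{proof}[Proof of Claim]
It suffices to show that $V_t(x\one_I)\subset V_t(x)$ for $t\in I$. By \eqref{range}, erasing the symbols to the left of $I$ does not affect $V_t$. A monomial prescribes only non-zero symbols. So erasing the symbols to the right of $I$ multiplies each sequence $(\varphi_i(\sigma^{n+t}x))_n$ by the indicator function of a left half-line. This cannot increase $\langle\cdot\rangle_k$.
\end{proof}

Hence a word occurs in $X_P$ if and only if its extension by zeros belongs to $X_P$. If $|\supp x|\le s$, then every $k\in V_t(x)$ satisfies $N_k/k<s$. Thus $V_t(x)\subset[1,k(s)]$ for some $k(s)$ depending only on $s$.

It follows that the words of length $s$ in $X_P$ are determined by $\{p\cap[1,k(s)]:p\in P\}$, which is a locally constant function of $P$. This proves continuity.

Next, let $x,x'\in X_P$ have finite supports, of total size $s$. For all large $n$, no interval \eqref{range} with $k\le k(s)$ and with $t$ in the support of one of $x$, $\sigma^{-n}x'$ meets the support of the other. Then $x+\sigma^{-n}x'\in X_P$. This proves mixing.

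(2) Let $x\in X_P$. By \eqref{orth} and the density of locally constant functions, it suffices to show that $\langle(\varphi(\sigma^nx))_n\rangle_k\to0$ along $E$ when $\varphi$ is a constant or a monomial. For constants this follows from $\rho_k\to0$. Monomials vanish on the zero sequence. So let $\varphi$ be a monomial, let $x_t\ne0$, and choose $p\in P$ with $V_t(x)\subset p$. We have $\varphi\circ\sigma^{-t}=\varphi_i$ for some $i$. Every large $k\in E$ satisfies $k\ge i$ and $k\notin p$, and then
\[
\big\langle(\varphi(\sigma^nx))_n\big\rangle_k=\big\langle(\varphi_i(\sigma^n\sigma^tx))_n\big\rangle_k\le\frac1k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Use the step sequence. If $P$ is tall, then $X_P$ is Bohr chaotic by Lemma \ref{LC}, with the observable $x\mapsto x_0$. If $P$ is not tall, then some infinite $E$ has finite intersection with every $p\in P$. By Theorem \ref{T4}(2), the non-trivial weight $\vartheta^E$ is then orthogonal to $X_P$. So $P\mapsto X_P$ is a continuous reduction of tallness to Bohr chaoticity, with topologically mixing values. Lemmas \ref{upper} and \ref{tall} complete the proof.
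\end{proof}

\section{Smooth realization of local rules}\label{S5}

Put
\[
q_k:=2^{k!},\qquad\alpha:=\sum_{k\ge1}\frac1{q_k},\qquad m(n):=\lceil(\log_2n)^6\rceil\quad(n\ge2).
\]
The number $\alpha$ is irrational. Let $\E$ be a finite alphabet. A \emph{rule} is a sequence $\LL=(\LL_m)_{m\ge1}$, where $\LL_m$ is a set of words of length $2m+1$ over $\E$. The space of rules carries the product topology. A point $y\in\E^\Z$ \emph{obeys} $\LL$ if $y_{[n-m,n+m]}\in\LL_m$ for all $n$ and $m$. It \emph{eventually obeys} $\LL$ if
\[
y_{[n-m(n),\,n+m(n)]}\in\LL_{m(n)}\quad\text{for all large }n.
\]

\begin{theorem}\label{T5}
Let $M$ be a closed smooth manifold with $\dim(M)\ge5$. Let $\Sigma\subset\E^\Z$ be a subshift with a continuous map $\pi:\Sigma\to\T$ satisfying $\pi\circ\sigma=\pi+\alpha$. Then there are a topological embedding $\iota:\Sigma\to M$ and a continuous map $\LL\mapsto f_\LL\in\Diff^\infty(M)$ with the following properties.
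\begin{enumerate}[(1)]
\item If $y\in\Sigma$ obeys $\LL$, then $f_\LL^n(\iota y)=\iota(\sigma^ny)$ for all $n\in\Z$.
\item Let $q\in M$, and suppose that $f_\LL^nq$ does not converge as $n\to\infty$. Then there is $y\in\E^\Z$ which eventually obeys $\LL$ and such that for each $F\in C(M)$ there is $\widetilde F\in C(\E^\Z)$ with
\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\big|F(f_\LL^nq)-\widetilde F(\sigma^ny)\big|=0.
\]
\end{enumerate}
\end{theorem}

We first construct a cocycle such that, after a change of sign if necessary, every large time lies in a deep valley of its Birkhoff sums.

\begin{lemma}\label{valley}
For every $\varepsilon>0$ there is $a\in C^\infty(\T)$ with $\int a=0$ and $\sup|a|<\varepsilon$ whose sums $S_n(\theta):=\sum_{j=0}^{n-1}a(\theta+j\alpha)$ have the following property. For all large $n$ and all $\theta$, there are a sign $\tau\in\{\pm1\}$ and integers $n/2\le n'\le n<n''$ such that
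\[
\tau\big(S_j(\theta)-S_n(\theta)\big)\ge(\log_2n)^{13}\quad\text{for }j=n'\text{ and }j=n''.
\]
\end{lemma}
\begin{proof}
Let $\gamma_k:=\sum_{j>k}q_k/q_j$. Then $q_k\alpha\equiv\gamma_k\pmod1$ and $q_k^{-k}\le\gamma_k\le2q_k^{-k}$. Define
\[
a(\theta):=\sum_{k\ge k_2}\gamma_k^{-1/2}\big(\cos2\pi q_k(\theta+\alpha)-\cos2\pi q_k\theta\big).
\]
The $r$-th derivative of the $k$-th term is bounded by $2\pi\gamma_k^{1/2}(2\pi q_k)^r$. So $a$ is smooth and has mean zero, and $\sup|a|<\varepsilon$ if $k_2$ is large.

Given a large $n$, let $k$ be maximal with $4/\gamma_k\le n$. Put $c_j:=\cos2\pi(q_k\theta+j\gamma_k)$ and choose $\tau$ with $\tau c_n\le0$. Since $\gamma_k$ is small, there are $n'\in[n-2/\gamma_k,n]$ and $n''\in(n,n+2/\gamma_k]$ with $\tau c_{n'},\tau c_{n''}\ge\frac12$. For $j\in\{n',n''\}$ we obtain
\[
\tau(S_j-S_n)\ge\frac12\gamma_k^{-1/2}-2\sum_{i<k}\gamma_i^{-1/2}-\frac{4\pi}{\gamma_k}\sum_{i>k}\gamma_i^{1/2}.
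\]
The second term is $o(\gamma_k^{-1/2})$ and the third tends to zero. So for large $n$ the right side is at least $\frac14\gamma_k^{-1/2}\ge\frac16\,2^{k\cdot k!/2}$. On the other hand, $n<4/\gamma_{k+1}$ gives $\log_2n\le2+(k+1)(k+1)!$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $d:=\dim(M)-3\ge2$. The space $\R^2\times\T\times\R^d$, with coordinates $(w,\theta,z)$, is diffeomorphic to an open subset of $\R^{d+3}$, and hence of $M$. We construct diffeomorphisms of this space with a common compact support, and extend them by the identity.

Let $D\subset\R^2$ be the open unit disc. There are a smooth isotopy $(g_s)_{s\in[0,1]}$ of $\R^2$, supported in $D$ and with $g_0=\mathrm{id}$, and an embedding $h:\E^\Z\to D$, such that $g:=g_1$ satisfies $g\circ h=h\circ\sigma$. Indeed, one takes a power of the standard horseshoe map, which is isotopic to the identity in $D$ by \cite{Smale}; see \cite[Section 2.2]{LT}. Let $\lambda\ge2$ be a Lipschitz constant for $g$ and $g^{-1}$. Choose $\eta>0$ such that the sets $h(\{y:y_0=e\})$, $e\in\E$, are at distance more than $2\eta$ from one another and from $\R^2\setminus D$. Put
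\[
\iota(y):=(h(y),\pi(y),0).
\]

Given a rule $\LL$, let $\eta_m:=\eta\lambda^{-m}$ and
\[
\Lambda_m:=\{(h(y),\pi(y)):y\in\Sigma,\ y_{[-m,m]}\in\LL_m\}\subset\R^2\times\T.
\]
Let $\psi_m$ be the convolution of the indicator function of $\{\dist(\cdot,\Lambda_m)\ge\eta_m/2\}$ with a standard mollifier of radius $\eta_m/3$. Then $0\le\psi_m\le1$, $\psi_m=0$ on $\Lambda_m$, and $\psi_m=1$ wherever $\dist(\cdot,\Lambda_m)\ge\eta_m$. Moreover, $\|\psi_m\|_{C^r}\le C_r\lambda^{rm}$ with $C_r$ independent of $m$ and $\LL$. Therefore
\[
\psi:=\sum_{m\ge1}e^{-m^2}\psi_m
\]
is smooth and depends continuously on $\LL$ in the $C^\infty$ topology. We have $0\le\psi\le1$, and $\psi(w,\theta)\ge1/e$ when $w\notin D$.

Fix compactly supported smooth functions $\chi(z)$, $\chi'(w)$ and $\beta(w,z)$, with values in $[0,1]$, such that
\[
\chi=1\text{ on }[-\tfrac12,\tfrac12]^d,\qquad\chi'=1\text{ on }\overline D,\qquad\beta=1\text{ on }\supp\chi'\times\supp\chi .
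\]
Let $0<c<1$ be small, and take $a$ from Lemma \ref{valley} with $|e^{\pm a}-1|\le c/8$. For $1\le i\le d$ put $a_i:=(-1)^ia$ and
\[
V_i(w,\theta,z):=(e^{a_i(\theta)}-1)z_i+cz_i^2+c\,\psi(w,\theta).
\]
Define $f=f_\LL:=H\circ K$, where
\begin{align*}
K(w,\theta,z)&:=\big(w,\ \theta,\ z+\beta(w,z)V(w,\theta,z)\big),\\
H(w,\theta,z)&:=\big(g_{\chi(z)}(w),\ \theta+\chi(z)\chi'(w)\alpha,\ z\big).
\end{align*}
The map $H$ is a diffeomorphism, and it is the identity wherever $\beta<1$. If $c$ is small enough, independently of $\LL$, then $\|D_z(\beta V)\|\le\frac12$, so $K$ is a diffeomorphism as well. The map $\LL\mapsto f_\LL$ is continuous. If $y\in\Sigma$ obeys $\LL$, then $\psi(h(y),\pi(y))=0$, and so $f(\iota y)=\iota(\sigma y)$. This proves (1).

To prove (2), we may assume that $q$ lies in the coordinate domain. Write $f^nq=(w_n,\theta_n,z_n)$, and let $z_{n,i}$ be the $i$-th coordinate of $z_n$.

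\textbf{Claim 1.} For all large $n$ we have $w_n\in D$ and $z_n\in[-\frac12,\frac12]^d$.

\begin{proof}[Proof of Claim 1]
By the choice of $a$, we have $V_i\ge c/32$ whenever $|z_i|\ge\frac14$ or $w\notin D$, and $V_i\ge-\frac14$ everywhere. Hence the sets $\{z_i\ge-\frac12\}$ and $\{z_i>\frac12\}$ are forward invariant. The set $\{w\in D\}$ and its complement are invariant. So if the claim fails, there is $i$ such that $V_i(f^nq)\ge c/32$ for all large $n$.

The orbit is bounded, and therefore $\sum_n\beta(w_n,z_n)<\infty$. It follows that $z_n$ converges and that $\beta(w_n,z_{n+1})\to0$. Thus $H$ fixes $K(f^nq)$ for all large $n$, and $(w_n,\theta_n)$ is eventually constant. So $f^nq$ converges, contrary to our assumption.
\end{proof}

By Claim 1 there is $\theta\in\T$ such that, for all large $n$,
\begin{equation}\label{core}
\begin{gathered}
w_{n+1}=g(w_n),\qquad\theta_n=\theta+n\alpha,\\
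z_{n+1,i}=e^{a_i(\theta_n)}z_{n,i}+cz_{n,i}^2+c\,\psi(w_n,\theta_n).
\end{gathered}
\end{equation}

\textbf{Claim 2.} We have $\psi(w_n,\theta_n)=O\big(\exp(-(\log_2n)^{13})\big)$.

\begin{proof}[Proof of Claim 2]
Let $n$ be large, and take $\tau,n',n''$ from Lemma \ref{valley}. Choose $i\in\{1,2\}$ with $a_i=\tau a$, and put $\zeta_j:=z_{j,i}e^{-\tau S_j}$, where $S_j=S_j(\theta)$. For $j\ge n/2$, equation \eqref{core} gives
\[
\zeta_{j+1}\ge\zeta_j+c\,\psi(w_j,\theta_j)e^{-\tau S_{j+1}} .
\]
Summing over $n'\le j<n''$ and using $|z_{j,i}|\le\frac12$, we get
\[
c\,\psi(w_n,\theta_n)e^{-\tau S_{n+1}}\le\zeta_{n''}-\zeta_{n'}\le\tfrac12\big(e^{-\tau S_{n''}}+e^{-\tau S_{n'}}\big)\le e^{-\tau S_n-(\log_2n)^{13}}.
\]
Since $S_{n+1}-S_n$ is bounded, the claim follows.
\end{proof}

\textbf{Claim 3.} We have $\frac1N\sum_{n<N}|z_n|\to0$.

\begin{proof}[Proof of Claim 3]
Every limit of the empirical measures of $q$ is an invariant measure on the $\omega$-limit set of $q$. So it suffices to show that $z=0$ almost everywhere for each ergodic measure $\nu$ on this set. There $|z_i|\le\frac12$, and by \eqref{core} and Claim 2 the map $f$ sends $\theta$ to $\theta+\alpha$ and $z_i$ to $z_i(e^{a_i(\theta)}+cz_i)$. Hence $\nu$ projects to Lebesgue measure on $\T$, and the sign of $z_i$ is $\nu$-almost everywhere constant.

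Suppose that this sign is not zero. The function
\[
\log|z_i|\circ f-\log|z_i|=a_i(\theta)+\log\big(1+cz_ie^{-a_i(\theta)}\big)
\]
is a bounded coboundary. By the ergodic theorem and Poincar\'e recurrence, its integral is zero. But the first term on the right has integral zero, and the second has a constant non-zero sign. This is a contradiction.
\end{proof}

By Claim 2, $\psi(w_n,\theta_n)<e^{-m(n)^2}$ for large $n$. So there are points $y^n\in\Sigma$ with $y^n_{[-m(n),m(n)]}\in\LL_{m(n)}$ such that $(h(y^n),\pi(y^n))$ is within $\eta_{m(n)}$ of $(w_n,\theta_n)$. Define $y_n:=y^n_0$ for large $n$, and choose the other coordinates of $y$ arbitrarily.

For large $n$ and $|j|\le m(n)$, the point $w_{n+j}=g^j(w_n)$ is within $\eta$ of both $h(\sigma^jy^n)$ and $h(y^{n+j})$. By the choice of $\eta$, this gives $y^n_j=y_{n+j}$. Thus $y$ eventually obeys $\LL$, and the distance between $y^n$ and $\sigma^ny$ tends to zero. By Claim 3, the distance between $f^nq$ and $\iota(y^n)$ tends to zero in the Ces\`aro sense. Hence any continuous extension $\widetilde F$ of $F\circ\iota$ to $\E^\Z$ satisfies (2).
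\end{proof}

\section{Proof of Theorem \ref{TB}}\label{S6}

The definition of $\Omega_p$ relates a symbol at time $t$ to symbols at times near $t+N_k$, for all $k$. Theorem \ref{T5} cannot enforce such a condition directly. We therefore pass to an extension in which the relevant information is carried forward in time.

\subsection{A code with counters}
In this section $(u_k)$ is the step sequence. Let $S\subset\{0,1\}^\Z$ be the Sturmian subshift of angle $\alpha$. It factors onto the rotation by $\alpha$, and the factor map is one-to-one outside a countable set. Let $\Z_2$ be the ring of $2$-adic integers, with valuation $\val$. We apply Section \ref{S3} with
\[
B:=S\times\Z_2,\qquad T(s,\xi):=(\sigma s,\xi+1).
\]
The rotation of $\T\times\Z_2$ by $(\alpha,1)$ is minimal, so it is uniquely ergodic, and hence so is $(B,T)$.

Points of $\Omega$ are written $\omega=(x,s,\xi)$. By repeating terms of the list, we arrange that $\varphi_i$ depends only on $x_{[-i,i]}$, $s_{[-i,i]}$ and $\xi\bmod2^i$. We also put $\varphi_0(\omega):=|x_0|$.

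Let $Q_k:=2^{5k+4}$. Given $\xi$, a \emph{$k$-cell} is an interval $[a,a+\ell_k)$ with $\ell_k\mid\xi+a$. A \emph{$k$-checkpoint} is an integer $a$ with $Q_k\mid\xi+a$. Every $k$-cell lies in a $(k+1)$-cell, and every $(k+1)$-checkpoint is a $k$-checkpoint.

\begin{definition}
Let $p\subset\N^+$ and $\omega\in\Omega$. The \emph{$k$-record} of $(p,\omega)$ at a $k$-checkpoint $a$ consists of
\begin{enumerate}[(1)]
\item the bit $\one_p(k)$ and the residue of $\xi+a$ modulo $\ell_k$;
\item the counters $\sum_{n\in C,\,n<a}\varphi_i(T^n\omega)$, $0\le i\le k$, for all $k$-cells $C$ which meet $[a-4N_k,a)$, listed from left to right.
\end{enumerate}
\end{definition}

Written in binary with fields of fixed width, a $k$-record takes at most
\[
1+2^k+(4^{k+1}+1)(k+1)(2^k+1)\le16^{k+1}
\]
bits. We pad it with zeros to length $16^{k+1}$. The interval $[a,a+Q_k)$ contains exactly $16^{k+1}$ integers $n$ with $\val(\xi+n)=k-1$, and we write the bits of the record at these places, in order. If $\xi\notin\Z$, doing this for all $k$ and $a$ assigns a bit $d_n$ to every $n\in\Z$. Define the \emph{code} of $(p,\omega)$ by
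\[
\Phi(p,\omega)_n:=\big(x_n,\ s_n,\ \val(\xi+n)\bmod2,\ d_n\big)\in\E:=\A\times\{0,1\}^3 .
\]
Then $\Phi(p,T\omega)=\sigma\Phi(p,\omega)$.

\begin{lemma}\label{read}
Suppose that $\Phi(p,\omega)$ and $\Phi(p',\omega')$ agree on an interval $I$ of length at least $2Q_k$. Then the two pairs have the same $k$-checkpoints, and the same $k$-record at each $k$-checkpoint $a$ with $[a,a+Q_k)\subset I$. In particular, they have the same $k$-cells and $\one_p(k)=\one_{p'}(k)$.
\end{lemma}
\begin{proof}
Suppose that $Q_k\nmid\xi-\xi'$, and put $j:=\val(\xi-\xi')$. Then $|I|\ge2^{j+2}$, so some $n\in I$ has $\val(\xi+n)=j+1$. For this $n$ we have $\val(\xi'+n)=j$, and the codes differ at $n$. Hence the $k$-checkpoints coincide. The records can then be read from the bits $d_n$, and $I$ contains at least one complete record.
\end{proof}

For $P\in\K$ and $m\ge1$, let $P^m$ be the family of sets which agree on $[1,m]$ with some member of $P$. Define a rule $\LL(P)$ by
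\[
\LL_m(P):=\{\Phi(p,\omega)_{[-m,m]}:\ p\in P^m,\ \omega\in\Omega_p,\ \xi\notin\Z\}.
\]
Since $P\mapsto P^m$ is locally constant, the map $P\mapsto\LL(P)$ is continuous.

\subsection{Orthogonality of sequences which eventually obey the rule}

\begin{theorem}\label{T6}
Suppose that $E\subset\N^+$ has finite intersection with every member of $P\in\K$, and that $y\in\E^\Z$ eventually obeys $\LL(P)$. Then for every $F\in C(\E^\Z)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\vartheta^E_nF(\sigma^ny)=0 .
\]
\end{theorem}
\begin{proof}
There is $n_0$ such that for every $n\ge n_0$ we can choose $p^n\in P^{m(n)}$ and $\omega^n=(x^n,s^n,\xi^n)\in\Omega_{p^n}$ with
\begin{equation}\label{witness}
\Phi(p^n,\omega^n)=y\quad\text{on }[n-m(n),\,n+m(n)].
\end{equation}
For $k\ge1$, let $n_k$ be the least $n\ge n_0$ with $m(n)\ge10Q_k$. Since $m(N_k)\ge2^{6k}$, there is $k_0$ such that
\begin{equation}\label{early}
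n_{k+1}\le N_k\quad\text{and}\quad Q_{k+1}\le N_k\qquad\text{for all }k\ge k_0.
\end{equation}

Apply Lemma \ref{read} to the pairs with indices $n$ and $n+1$. It shows that $\xi^n\bmod Q_k$, $\xi^n\bmod\ell_k$ and $\one_{p^n}(k)$ are constant for $n\ge n_k$. Hence $\xi^n\to\xi$ and $p^n\to p$ for some $\xi\in\Z_2$ and $p\subset\N^+$. Since $P$ is closed, $p\in P$. From now on, cells and checkpoints are those of $\xi$. At level $k$ they are also those of $\xi^n$ for every $n\ge n_k$.

Put $F_i(n):=\varphi_i(T^n\omega^n)$ for $n\ge n_0$, and $F_i(n):=0$ for $n<n_0$. For $a\ge n_0$ and a finite interval $C$, put
\[
R_i(a,C):=\sum_{n\in C,\ n<a}\varphi_i(T^n\omega^a).
\]

\textbf{Claim 1.} Let $a\ge n_k$ and $a'=a+Q_k$ be consecutive $k$-checkpoints, and let $C$ be a $k$-cell which meets $[a'-4N_k,a')$. Then for $0\le i\le k$,
\[
R_i(a',C)=R_i(a,C)+\sum_{n\in C\cap[a,a')}F_i(n).
\]

\begin{proof}[Proof of Claim 1]
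By \eqref{witness} and Lemma \ref{read}, the pairs $(p^a,\omega^a)$ and $(p^{a'},\omega^{a'})$ have the same $k$-record at $a'$. So $R_i(a',C)=\sum_{n\in C,\,n<a'}\varphi_i(T^n\omega^a)$. For $n\in[a,a')$, the $x$- and $s$-coordinates of $\omega^a$ and $\omega^n$ agree on $[n-k,n+k]$, and $\xi^a\equiv\xi^n\pmod{2^k}$. Hence $\varphi_i(T^n\omega^a)=F_i(n)$.
\end{proof}

\textbf{Claim 2.} Suppose that $t\ge n_{k_0}$ and that the first component of $y_t$ is not zero. Let $C_k$ be the $k$-cell containing $t$. Then $R_0(a,C_k)>0$ for every $k\ge k_0$ and every $k$-checkpoint $a\in[t+N_k,t+4N_k]$.

\begin{proof}[Proof of Claim 2]
By Claim 1, $R_0(a,C_k)$ is non-decreasing as $a$ runs through the $k$-checkpoints with $a\ge n_k$ and $t<a\le t+4N_k$. So it suffices to find one such checkpoint $a\le t+N_k$ at which it is positive.

For $k=k_0$, take the first $k$-checkpoint $a>t$. Then $a-t\le Q_k$, and $x^a_t\ne0$ by \eqref{witness}.

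Suppose that the claim holds for $k$. By \eqref{early} there is a $(k+1)$-checkpoint $a\in[t+N_k,t+2N_k]$, and it satisfies $a\ge n_{k+1}$. It is also a $k$-checkpoint, and $C_k\subset C_{k+1}$. So $R_0(a,C_{k+1})\ge R_0(a,C_k)>0$.
\end{proof}

\textbf{Claim 3.} For every $i\ge1$ we have $\langle F_i\rangle_k\to0$ as $k\to\infty$ in $E$.

\begin{proof}[Proof of Claim 3]
If there is no $t$ as in Claim 2, then $F_i(n)=0$ for all large $n$. Otherwise fix such a $t$. Let $k\in E$ be so large that $k\notin p$, $k>\max\{i,k_0\}$ and $\ell_k\ge t$. Choose a $k$-checkpoint $a\in[t+3N_k,t+4N_k]$, and put $F'(n):=\varphi_i(T^n\omega^a)$.

By Claim 2 there is $t'\in C_k$ with $x^a_{t'}\ne0$, and we have $|t'|\le2\ell_k$. Since $k\notin p^a$ and $\omega^a\in\Omega_{p^a}$, we get $T^{t'}\omega^a\notin\Gamma_k$. Hence
\begin{equation}\label{small}
\langle F'(\cdot+t')\rangle_k\le\frac1k .
\end{equation}

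Let $C$ be a $k$-cell which meets $[N_k,2N_k)$. Then $C\subset[N_k/2,3N_k)$. Let $a_0$ be the last $k$-checkpoint with $a_0\le\min C$. We have $R_i(a_0,C)=0$, and $a_0\ge N_k/2-N_{k-1}\ge n_k$ by \eqref{early}. Every $k$-checkpoint $a'\in(a_0,a]$ satisfies $a'-4N_k\le t\le\min C<a'$. So Claim 1 applies at each step from $a_0$ to $a$, and gives
\begin{equation}\label{cells}
\sum_{n\in C}F'(n)=R_i(a,C)=\sum_{n\in C}F_i(n).
\end{equation}

Now let $v:=u_k\one_{(-\infty,N)}$ for any $N$. This function has at most $2^{k+1}+1$ jumps. By \eqref{cells}, only the cells on which $v$ is not constant contribute to $\sum_nv(n)(F_i(n)-F'(n))$, so this sum is $O(2^k\ell_k)$. Moreover,
\[
\Big|\sum_nv(n)\big(F'(n)-F'(n+t')\big)\Big|\le\sum_n|v(n)-v(n-t')|=O(2^k\ell_k).
\]
The implied constants are absolute, and $2^k\ell_k=2^{-k}N_k$. Together with \eqref{small}, this yields $\langle F_i\rangle_k\le1/k+O(2^{-k})$.
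\end{proof}

\textbf{Claim 4.} Put $b_n:=T^n(s^n,\xi^n)\in B$. For every $\phi\in C(B)$ we have $\langle(\phi(b_n))_n\rangle_k\to0$.

\begin{proof}[Proof of Claim 4]
By \eqref{witness} and the convergence of $\xi^n$, the distance between $Tb_n$ and $b_{n+1}$ tends to zero. So every limit of the empirical measures of $(b_n)$ over intervals $[a,a+L)$ with $a,L\to\infty$ is $T$-invariant. By unique ergodicity, the averages of $\phi(b_n)$ over such intervals converge to a constant. Thus each block of $u_k$ contributes $o(L_k)$, uniformly, because its two halves have opposite signs. An incomplete block contributes $O(L_k)=o(N_k)$.
\end{proof}

We now finish the proof. We may assume that $F$ depends only on the coordinates in $[-r,r]$. Fix $J\ge1$, and define $\Phi^J$ like $\Phi$, except that the last two components are set to $0$ at every $n$ with $2^J\mid\xi+n$. Only records of levels $k\le J$ are involved. So $\Phi^J$ makes sense for all pairs in $\{0,1\}^{\N^+}\times\Omega$, and $F\circ\Phi^J$ is locally constant on this compact space. Since $p^n\to p$ and $\xi^n\to\xi$, equation \eqref{witness} gives
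\[
F(\sigma^ny)=F\big(\Phi^J(p,T^n\omega^n)\big)
\]
for all $n$ outside a set of upper density at most $(2r+1)2^{-J}$.

The function $\omega\mapsto F(\Phi^J(p,\omega))$ is a linear combination of monomials plus a continuous function on $B$. By Claims 3 and 4 and by \eqref{orth}, the $\vartheta^E$-weighted averages of the right side tend to zero. Therefore
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{n=0}^{N-1}\vartheta^E_nF(\sigma^ny)\Big|\le2(2r+1)2^{-J}\sup|F|.
\]
Letting $J\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\Sigma\subset\E^\Z$ consist of the sequences whose second component lies in $S$, and let $\pi:\Sigma\to\T$ be given by the Sturmian factor map. Apply Theorem \ref{T5} and put $f_P:=f_{\LL(P)}$. The map $P\mapsto f_P$ is continuous.

Suppose that $P$ is tall, and let $\vartheta$ be a non-trivial weight. Fix $b=(s,\xi)\in B$ with $\xi\notin\Z$, and take $p$ and $x$ from Lemma \ref{LC}. The point $y:=\Phi(p,(x,b))\in\Sigma$ obeys $\LL(P)$. By Tietze's theorem there is $F\in C(M)$ such that $F(\iota y')$ is the first component of $y'_0$ for all $y'\in\Sigma$. By Theorem \ref{T5}(1), $F(f_P^n\iota y)=x_n$ for all $n\in\Z$. So $\vartheta$ is not orthogonal to $f_P$, and $f_P$ is Bohr chaotic.

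Suppose that $P$ is not tall, and let $E$ be an infinite set which has finite intersection with every $p\in P$. Since $\rho_k\to0$, the non-trivial weight $\vartheta^E$ has mean zero by \eqref{orth}. So its weighted averages tend to zero along every convergent orbit. They tend to zero along all other orbits by Theorems \ref{T5}(2) and \ref{T6}. Hence $f_P$ is not Bohr chaotic.

The theorem now follows from Lemmas \ref{upper} and \ref{tall}.
\end{proof}

\section{Proof of Theorem \ref{TC}}\label{S7}

We enlarge a subshift by points which consist of longer and longer admissible pieces.

\begin{lemma}\label{pieces}
Let $X\subset\A^\Z$ be a subshift containing the zero sequence. Partition $[2,\infty)$ into finite intervals whose lengths tend to infinity. Let $Z$ be a closed set of points $x$ which vanish on $(-\infty,1]$ and satisfy $x\one_I\in X$ for each interval $I$ of the partition. Put
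\[
X[Z]:=X\cup\overline{\bigcup_{n\in\Z}\sigma^nZ}.
\]
Then every point of $X[Z]$ either lies in some $\sigma^nZ$ or agrees with a point of $X$ on a right half-line. Every invariant measure of $X[Z]$ is supported on $X$.
\end{lemma}
\begin{proof}
Let $x=\lim_j\sigma^{t_j}x^j$ with $x^j\in Z$. Passing to a subsequence, we may assume that $t_j$ is constant or tends to $\pm\infty$. In the first case $x\in\sigma^{t_1}Z$. If $t_j\to-\infty$, then $x=0$. If $t_j\to+\infty$, then, after passing to a further subsequence, at most one boundary between intervals of the partition stays at bounded distance from $t_j$. So there is $a$ such that every finite subword of $x_{[a,\infty)}$ occurs in $X$. By compactness, $x$ agrees with a point of $X$ on $[a,\infty)$.

It follows that a word which does not occur in $X$ occurs with frequency zero along every forward orbit in $X[Z]$. The last assertion follows from the ergodic theorem.
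\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
(1) Let $X:=X_{\{\emptyset\}}$ be the subshift of Section \ref{S4} for the M\"obius sequence. By Theorem \ref{T4} with $E=\N^+$, it is topologically mixing and the M\"obius function is orthogonal to it.

Let $\vartheta$ be a non-trivial weight, with $\delta,G,\mathcal W$ as in \eqref{dense}. Some residue class modulo $R$ meets $G$ in a set $G_0$ of positive upper density. Put $y_{-n}:=\sgn\vartheta_n$ for $n\in G_0$, and let $y$ vanish elsewhere. Lemma \ref{LB}(1) gives $x\in X$ with
\begin{equation}\label{back}
\sum_{n=0}^{N-1}\vartheta_nx_{-n}\ge\frac\delta2\,|G_0\cap[0,N)|\quad\text{for all }N.
\end{equation}
Hence $(X,\sigma^{-1})$ is Bohr chaotic.

Next, partition $[2,\infty)$ into the intervals $[2^j,2^{j+1})$, and let $Z$ be the set of all points allowed in Lemma \ref{pieces}. Apply Lemma \ref{LB}(2) to the signs of $\vartheta$ on each set $G\cap[2^j,2^{j+1})$. We obtain $x\in Z$ with $\sum_{n=0}^{2W-1}\vartheta_nx_n\ge\delta^2W/2R$ for all large $W\in\mathcal W$. So $X[Z]$ is Bohr chaotic. By Lemma \ref{pieces}, its invariant measures are supported on $X$.

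(2) Now let $X:=X_{\{\emptyset\}}$ for the step sequence, and put $u:=\sum_ku_k$. By Theorem \ref{T4}, the non-trivial weight $u$ is orthogonal to $X$. In this proof, a \emph{block} is either a block of some $u_k$, or an interval $[2^j,2^{j+1})$, $j\ge1$, on which $u$ vanishes. The halves of the blocks partition $[2,\infty)$, and their lengths tend to infinity.

Let $Z$ be the closed set of points $x$ which vanish on $(-\infty,1]$ and have the following property. For each block, with left half $I$ and right half $I'$, the sequence $x\one_I$ lies in $X$, and $x\one_{I'}$ is its translate to the right by $|I|$ or by $|I|+1$. Put $Y:=X[Z]$.

Let $x\in Z$ and let $\varphi$ be locally constant. The sums of $\varphi(\sigma^nx)$ over the two halves of a block differ by a bounded amount. Hence
\[
\big\langle(\varphi(\sigma^nx))_n\big\rangle_k=O\big((2^k+L_k)/N_k\big)\to0.
\]
The same holds for the shifts of $x$. By Lemma \ref{pieces}, every other point of $Y$ is forward asymptotic to a point of $X$. So $u$ is orthogonal to $(Y,\sigma)$.

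Let $m\ge2$ and let $\varpi$ be a non-trivial weight. Define a non-trivial weight $\vartheta$ by $\vartheta_{mn}:=\varpi_n$ and $\vartheta_n:=0$ for $n\notin m\Z$. Take $\delta,G,\mathcal W$ for $\vartheta$, so that $G\subset m\Z$. Let $G'$ be $G$ with the endpoints of all half-blocks removed. The removed set has density zero.

In each block choose a half $I$ which contains at least as many points of $G'$ as the other half. Apply Lemma \ref{LB}(2) to the signs of $\vartheta$ on $G'\cap I$. Copy the result to the other half by a translation of length $|I|$ or $|I|+1$, chosen not to be divisible by $m$. This defines a point $x\in Z$. The copies vanish on $m\Z$, so
\[
\sum_{0\le n<2W/m}\varpi_nx_{mn}=\sum_{n=0}^{2W-1}\vartheta_nx_n\ge\frac{\delta^2W}{4R}-o(W)\qquad(W\in\mathcal W).
\]
Hence $(Y,\sigma^m)$ is Bohr chaotic.

(3) The family $P=\{\emptyset\}$ is not tall, so the diffeomorphism $f_P$ of Section \ref{S6} is not Bohr chaotic. Let $b$ and $F$ be as in the proof of Theorem \ref{TB}. Given a non-trivial weight, Lemma \ref{LB}(1) provides $(x,b)\in\Omega_\emptyset$ satisfying \eqref{back}. The point $q:=\iota\Phi(\emptyset,(x,b))$ satisfies $F(f_P^{-n}q)=x_{-n}$ for all $n$. So $f_P^{-1}$ is Bohr chaotic.
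\end{proof}

\section{Applications and questions}\label{S8}

\subsection{Families of model systems}

\begin{proof}[Proof of Corollary \ref{CA}]
Let $\mathcal H$ be the Hilbert cube. Consider the triples $(P,\Lambda,F)$, where $P\in\K$, $\Lambda\subset M$ is a non-empty compact set with $f_P(\Lambda)\subset\Lambda$, and $F:M\to\mathcal H$ is continuous. They form a closed subset of a Polish space. The map
\[
(P,\Lambda,F)\mapsto\{(F(f_P^nq))_{n\ge0}:q\in\Lambda\}\in\mathcal S
\]
is continuous. By Tietze's theorem, its values for a fixed $P$ are exactly the members of $\mathcal S$ which are factors of subsystems of $f_P$.

Hence the set $\K_{\mathcal F}$ of all $P$ such that some subsystem of $f_P$ factors onto a member of $\mathcal F$ is $\SI$. A system with a Bohr chaotic factor or subsystem is Bohr chaotic, so every $P\in\K_{\mathcal F}$ is tall. By Lemma \ref{tall}, the set of tall families is not $\SI$. So there is a tall $P\notin\K_{\mathcal F}$, and $f_P$ is the required diffeomorphism. The same argument applies to the subshifts $X_P$, with $\A^\Z$ in place of $M$ and with $\Lambda\subset X_P$.
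\end{proof}

\subsection{Remaining cases}
The proof of Theorem \ref{TB} uses two dimensions for the horseshoe, one for the rotation, and one for each sign in Lemma \ref{valley}. The subshifts of Theorem \ref{TA} contain a fixed point. Our methods therefore leave the following open.

\begin{question}
Is Bohr chaoticity a Borel property of $C^\infty$ diffeomorphisms in dimension three or four? Is it a Borel property of minimal subshifts?
\end{question}

\end{document}
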